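# A short proof of the Juditsky–Nemirovski large deviation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juditsky and Nemirovski proved large deviation bounds for light-tailed martingales in $\kappa$-regular normed spaces, in which $\kappa$ shifts the threshold but does not affect the rate of decay. We give a short proof of their full theorem, with its constants. A backward recursion for the worst-case expected final norm reduces the problem to a real martingale. The proof uses no dual space, renorming or smoothing of the norm. A small addition removes the factor $\sqrt2$ from their thresholds and gives maximal inequalities.

## 1. Introduction

### 1.1. The theorem

A finite-dimensional normed space $(E,\|\cdot\|)$ is *$\kappa$-regular* [JN] if there are $\kappa_+\in[1,\kappa]$ and a norm whose square $p$ is continuously differentiable and satisfies
$$
p(x+h)\le p(x)+Dp(x)[h]+\kappa_+p(h),\qquad \|x\|^2\le p(x)\le \frac{\kappa}{\kappa_+}\|x\|^2 .
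$$
Taking $h=\eta$, a centered square-integrable random vector, and averaging gives all that we shall use:
$$
p(0)=0,\qquad \|x\|^2\le p(x),\qquad \mathbb E\,p(x+\eta)\le p(x)+\kappa\,\mathbb E\|\eta\|^2. \tag{1}
$$

Let $\xi_1,\dots,\xi_N$ be $E$-valued martingale differences for a filtration $(\mathcal F_n)$. Write $\mathbb E_n=\mathbb E(\cdot\mid\mathcal F_n)$, $S_0=0$ and $S_n=\xi_1+\dots+\xi_n$. For $\alpha\in[1,2]$ and constants $\sigma_n>0$, the light-tail condition is
$$
\mathbb E_{n-1}\exp\big(\|\xi_n\|^\alpha/\sigma_n^\alpha\big)\le e\qquad(1\le n\le N). \tag{2}
$$
Relations between random variables hold almost surely. Let $|\sigma|_s$ be the $\ell_s$ norm of $(\sigma_1,\dots,\sigma_N)$, and put
$$
q=\frac{\alpha}{\alpha-1}\in[2,\infty],\qquad r=\frac{|\sigma|_2}{|\sigma|_q},\qquad
\gamma_*=\begin{cases}32\,(8q/2^q)^{\frac{\alpha-1}{2-\alpha}}\;r^{\frac{\alpha}{2-\alpha}},&1<\alpha<2,\\ 16\,r,&\alpha=1.\end{cases}
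$$

**Theorem A** ([JN, Theorem 2.1]). *Let $E$ be $\kappa$-regular, assume (2), and let $\gamma\ge0$.*

*(i) With the minimum read as $\gamma^2$ when $\alpha=2$,*
$$
\mathbb P\big\{\|S_N\|\ge(\sqrt{2e\kappa}+\sqrt2\,\gamma)|\sigma|_2\big\}\le2\exp\Big(-\tfrac1{64}\min\{\gamma^2,\gamma_*^{2-\alpha}\gamma^\alpha\}\Big).
$$

*(ii) If $\alpha=2$, then*
$$
\mathbb P\big\{\|S_N\|\ge(\sqrt{2\kappa}+\sqrt2\,\gamma)|\sigma|_2\big\}\le e^{-\gamma^2/3}.
$$

*(iii) If $\|\xi_n\|\le\sigma_n$ for all $n$, the probability in (ii) is at most $e^{-\gamma^2/2}$.*

### 1.2. Earlier proofs and related results

The proof in [JN] has four stages.

1. Smoothness of a norm is characterized by strong convexity of the squared dual norm (Proposition 3.2 there).
2. The dual space is renormed to replace a regular norm by a smooth one, at the cost of a factor $\sqrt2$ (Lemma 3).
3. The new norm is replaced by a Huber function, whose smoothness is proved by Legendre duality.
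4. Two scalar deviation inequalities are proved (Propositions 4.1 and 4.2). The first uses a piecewise analysis of a Legendre transform and limiting arguments at $\alpha=1,2$.

The same Huber function is used in the recent extension to predictable variance proxies by Luo et al. [L+, Theorem B.2].

Rakhlin and Sridharan [RS] obtain bounds with an additive geometric term from regret inequalities for mirror descent. Their method can replace stages 2 and 3. It still needs a strongly convex function on the dual ball, a regret bound and scalar estimates. They also show, using the minimax theorem and symmetrization, that worst-case bounds in expectation can be amplified to tail bounds.

Pinelis [P] works with $\cosh(t\|S_n\|)$. For bounded increments in a $(2,D)$-smooth space, his Theorem 3.5 gives
$$
\mathbb P\{\max\nolimits_n\|S_n\|\ge u|\sigma|_2\}\le2e^{-u^2/(2D^2)}.
$$
Juškevičius and Šileikis [JS] refine this in Euclidean spaces. In Pinelis's bound, as in that of Cutkosky and Mehta [CM], the smoothness constant multiplies the deviation. These bounds therefore do not give Theorem A for large $\kappa$.

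### 1.3. What is new

Section 2 is a complete proof of Theorem A. Stages 1–3 are replaced by one induction (Lemma 1), which uses only (1), the triangle inequality and Cauchy–Schwarz. Stage 4 is replaced by elementary bounds on $\cosh$ and explicit choices of the Chernoff parameter. Section 3, which is not needed for Theorem A, shows that the better constants proved in [JN] for smooth norms hold for all regular norms.

The starting point is Yurinskii's observation [Y] that, for independent summands, the increments of the real martingale $\mathbb E_n\|S_N\|$ are controlled by the norms of the summands. This fails for martingales. If the first step of a simple random walk decides whether the walk continues or stops, then $\mathbb E_1|S_N|-\mathbb E|S_N|$ has order $\sqrt N$.

We repair the argument by replacing the actual future with the *worst possible* future. The resulting function of the current position is automatically 1-Lipschitz in the original norm.

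Extremal functions of this kind are standard in the Burkholder–Bellman method [O] and in Pisier's renorming theorem [Pi]. The principle of passing from worst-case expectations to tails appears in [RS]. To my knowledge, the direct reduction in Lemma 1 and the resulting proof of Theorem A are new.

## 2. Proof of Theorem A

### 2.1. Reduction to a real martingale

**Lemma 1.** *Suppose that (1) holds and $\mathbb E_{n-1}\|\xi_n\|^2\le v_n$ for constants $v_n$. Then there are adapted real random variables $X_n$ with $|X_n|\le\|\xi_n\|$ such that, for all $n\le N$,*
$$
\|S_n\|\le\Big(\kappa\sum_{i=1}^Nv_i\Big)^{1/2}+M_n,\qquad\text{where}\quad M_n=\sum_{i=1}^n(X_i-\mathbb E_{i-1}X_i).
$$

*Proof.* Define functions on $E$ by
$$
f_N(x)=\|x\|,\qquad f_{n-1}(x)=\sup\big\{\mathbb Ef_n(x+\eta):\ \mathbb E\eta=0,\ \mathbb E\|\eta\|^2\le v_n\big\},
$$
where the supremum runs over all laws of $\eta$ with these two properties. By backward induction, $f_n$ is 1-Lipschitz and
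$$
\|x\|\le f_n(x)\le\Big(p(x)+\kappa\sum_{i>n}v_i\Big)^{1/2}. \tag{3}
$$
Indeed, these properties hold for $n=N$. The lower bound passes from $f_n$ to $f_{n-1}$ by taking $\eta=0$. The upper bound passes by $\mathbb E\sqrt W\le\sqrt{\mathbb EW}$ and (1). Translates, averages and finite-valued suprema of 1-Lipschitz functions are 1-Lipschitz.

Put $X_n=f_n(S_n)-f_n(S_{n-1})$, so that $|X_n|\le\|\xi_n\|$. Given $\mathcal F_{n-1}$, the vector $S_{n-1}$ is fixed, and the conditional law of $\xi_n$ is one of the laws in the supremum. Hence $\mathbb E_{n-1}f_n(S_n)\le f_{n-1}(S_{n-1})$, and so
$$
f_n(S_n)-f_{n-1}(S_{n-1})\le f_n(S_n)-\mathbb E_{n-1}f_n(S_n)=X_n-\mathbb E_{n-1}X_n .
$$
Summing gives $f_n(S_n)\le f_0(0)+M_n$. Now apply (3) to both sides. ∎

### 2.2. Estimates for one random variable

**Lemma 2.** *Let $Z\ge0$ satisfy $\mathbb Ee^{Z^\alpha}\le e$. Then $\mathbb EZ^2\le e-1<2$, and*
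$$
\log\mathbb E\cosh(sZ)\le
\begin{cases}
s^2&\text{if }0\le s\le1,\\
s^q&\text{if }s\ge1\text{ and }\alpha>1,\\
3s^2/4&\text{if }s\ge0\text{ and }\alpha=2.
\end{cases}
$$

*Proof.* For $z\ge0$, the quantity $2(\cosh z-1)$ is at most $e^z-1$. Comparing power series shows that it is also at most $e^{z^2}-1$. Since $\min\{z,z^2\}\le z^\alpha$,
$$
\mathbb EZ^2\le2\,\mathbb E(\cosh Z-1)\le e-1<2 .
$$
For $s\le1$, the power series gives $\cosh(sZ)-1\le s^2(\cosh Z-1)$. Hence $\mathbb E\cosh(sZ)\le1+s^2\le e^{s^2}$.

For $s\ge1$ and $\alpha>1$, Young's and Jensen's inequalities give
$$
\mathbb E\cosh(sZ)\le\mathbb Ee^{sZ}\le\mathbb Ee^{Z^\alpha/\alpha+s^q/q}\le e^{1/\alpha+s^q/q}\le e^{s^q}.
$$

Finally let $\alpha=2$. If $s^2\le2$, Jensen's inequality gives $\mathbb E\cosh(sZ)\le\mathbb Ee^{s^2Z^2/2}\le e^{s^2/2}$. If $s^2\ge2$, then $sZ\le Z^2+s^2/4$ gives $\mathbb E\cosh(sZ)\le e^{1+s^2/4}\le e^{3s^2/4}$. ∎

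### 2.3. The Chernoff bound

We may assume $\gamma>0$ and, by scaling, $|\sigma|_2=1$. By Lemma 2, applied conditionally to $Z=\|\xi_n\|/\sigma_n$, we can take $v_n=2\sigma_n^2$ in Lemma 1. Thus $\|S_N\|\le\sqrt{2\kappa}+M_N$. In all three parts it therefore suffices to bound $\mathbb P\{M_N\ge u\}$ for $u=\sqrt2\,\gamma$.

For an integrable real $X$, Jensen's inequality and $ab\le\big(\frac{a+b}2\big)^2$ give
$$
\mathbb Ee^{t(X-\mathbb EX)}\le\mathbb Ee^{tX}\,\mathbb Ee^{-tX}\le(\mathbb E\cosh tX)^2 .
$$
Let $t>0$, and let $g_n$ be constants with $\log\mathbb E_{n-1}\cosh(t\|\xi_n\|)\le g_n$. Apply the last display conditionally to $X_N,\dots,X_1$ in turn, using $|X_n|\le\|\xi_n\|$. This yields
$$
\mathbb P\{M_N\ge u\}\le e^{-tu}\,\mathbb Ee^{tM_N}\le\exp\Big(-tu+2\sum_ng_n\Big). \tag{4}
$$

**Part (iii).** Since $\cosh z\le e^{z^2/2}$, we can take $g_n=t^2\sigma_n^2/2$. With $t=u/2$, the bound (4) is $e^{-u^2/4}=e^{-\gamma^2/2}$.

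**Part (ii).** By Lemma 2, we can take $g_n=3t^2\sigma_n^2/4$. With $t=u/3$, the bound (4) is $e^{-u^2/6}=e^{-\gamma^2/3}$.

**Part (i).** Choose $t=\min\{u/8,\ r^\alpha(u/8)^{\alpha-1}\}$. If $\alpha>1$, Lemma 2 allows $g_n=(t\sigma_n)^2+(t\sigma_n)^q$. Since $t\le u/8$ and $t^{q-1}\le r^qu/8$,
$$
\sum_ng_n=t^2+(t/r)^q\le tu/4 .
$$
If $\alpha=1$, then $t\sigma_n\le r\sigma_n\le1$. So we can take $g_n=(t\sigma_n)^2$, and again $\sum_n g_n\le tu/4$. In both cases the bound (4) is at most
$$
e^{-tu/2}=e^{-I(u)},\qquad\text{where}\quad I(u)=4\min\{(u/8)^2,(ru/8)^\alpha\}. \tag{5}
$$

It remains to compare this with the stated exponent. For $1<\alpha<2$, the definition of $\gamma_*$ gives
$$
\tfrac1{64}\gamma_*^{2-\alpha}\gamma^\alpha=2q^{\alpha-1}(r\gamma/8)^\alpha,
$$
and $q^{\alpha-1}=\big(1+\frac1{\alpha-1}\big)^{\alpha-1}\le2$ by Bernoulli's inequality. For $\alpha=1$ the same identity holds with $1$ in place of $q^{\alpha-1}$. For $\alpha=2$ we have $I(\gamma)=\gamma^2/16$. In every case,
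$$
I(u)\ge I(\gamma)\ge\tfrac1{64}\min\{\gamma^2,\gamma_*^{2-\alpha}\gamma^\alpha\}. \tag{6}
$$
This completes the proof of Theorem A. ∎

## 3. Removing the factor $\sqrt2$

When the norm itself is $\kappa$-smooth, meaning that one can take $p=\|\cdot\|^2$, Theorem 4.1 of [JN] gives Theorem A with all thresholds divided by $\sqrt2$. Lemma 1 never changes the norm, so it yields those bounds for every regular space. By (6), the following statement contains both theorems of [JN].

**Theorem B.** *Under the assumptions of Theorem A, let $S^*=\max_{n\le N}\|S_n\|$, and let $I$ be as in (5).*

*(i) $\mathbb P\{S^*\ge(\sqrt{(e-1)\kappa}+\gamma)|\sigma|_2\}\le e^{-I(\gamma)}$.*

*(ii) If $\alpha=2$, then $\mathbb P\{S^*\ge(\sqrt\kappa+\gamma)|\sigma|_2\}\le e^{-\gamma^2/3}$.*

*(iii) If $\|\xi_n\|\le\sigma_n$ for all $n$, the probability in (ii) is at most $e^{-\gamma^2/2}$.*

*Proof.* Again let $\gamma>0$ and $|\sigma|_2=1$. For (i), apply Lemma 1 with $v_n=(e-1)\sigma_n^2$. For (ii) and (iii), apply it with $v_n=\sigma_n^2$, which is allowed by (2) and Jensen's inequality. By Doob's maximal inequality for the submartingale $e^{tM_n}$, each probability is at most
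$$
\mathbb P\{\max\nolimits_nM_n\ge\gamma\}\le e^{-t\gamma}\,\mathbb Ee^{tM_N}.
$$
Part (i) now follows from (4) and (5) with $u=\gamma$.

For (iii), use Hoeffding's lemma [H]: if $|X|\le a$, then $\mathbb Ee^{t(X-\mathbb EX)}\le e^{t^2a^2/2}$. It gives $\mathbb Ee^{tM_N}\le e^{t^2/2}$, and we take $t=\gamma$.

For (ii), note that the recursion in Lemma 1 preserves convexity. Hence each $f_n$ is convex, and $\mathbb E_{n-1}X_n\ge0$. We claim that
$$
m:=\mathbb EY\ge0,\quad\mathbb Ee^{Y^2}\le e\quad\Longrightarrow\quad\mathbb Ee^{s(Y-m)}\le e^{3s^2/4}\quad(s\ge0). \tag{7}
$$
Applied conditionally to $Y=X_n/\sigma_n$, this gives $\mathbb Ee^{tM_N}\le e^{3t^2/4}$, and we take $t=2\gamma/3$.

We prove (7) as in [JN, Proposition 4.2], using the inequality $e^y\le y+e^{9y^2/16}$, which is verified below. For $s\le4/3$, Jensen's inequality gives
$$
\mathbb Ee^{sY}\le sm+e^{9s^2/16}\le e^{sm+9s^2/16}.
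$$
For $s\ge4/3$, the bound $sY\le\frac23Y^2+\frac38s^2$ gives $\mathbb Ee^{sY}\le e^{2/3+3s^2/8}\le e^{3s^2/4}$. Since $m\ge0$, (7) follows.

To verify the inequality used, bound the odd terms in the series of $e^y-y$ by
$$
\frac{y^3}6\le\frac{y^2}{16}+\frac{y^4}9,\qquad y^{2k+1}\le\frac{y^{2k}+y^{2k+2}}2\quad(k\ge2).
$$
In the resulting even series, the coefficient of $y^2$ is $\frac9{16}$, and that of $y^4$ is $\frac{113}{720}<\frac{81}{512}$. For $k\ge3$, the coefficient of $y^{2k}$ is at most $\frac1{(2k-1)!}\le\frac1{2^kk!}$. Each is at most the corresponding coefficient of $e^{9y^2/16}$. ∎

**Remark.** Finite dimension plays no role. Regular conditional laws exist for random vectors in any separable Banach space. Both theorems therefore hold, with the same proofs, in every such space that carries a Borel function $p$ satisfying (1).
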